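# Künneth formulas for local cohomology of Segre products: the exact range of gradings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Zhang proved a Künneth formula for $H^*_{I\#J}(M\#N)$ over standard graded algebras. We prove a formula that contains theirs. It also covers arbitrary $\mathbb Z$-gradings, connected $\mathbb N^2$-gradings, and supports that are sums of Segre products. Its factors come from the interval decomposition of a zigzag of cohomology modules. We show that the range of gradings is optimal: for connected algebras graded by an affine monoid $\Gamma$, a finite Künneth formula always exists if and only if $\Gamma$ lies in a half-plane. We also obtain exact formulas for cohomological dimension, with no regularity hypothesis.

## 1. Introduction

### Conventions

Let $k$ be any field, and write $\otimes=\otimes_k$. Let $R,S$ be finitely generated commutative $\mathbb Z^n$-graded $k$-algebras. We call $R$ *connected* if $R_0=k$. Modules are graded and need not be finitely generated. Ideals are homogeneous, except that we use all points of prime spectra.

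For an $R$-module $M$ and an $S$-module $N$, put
$$M\#N=\bigoplus_{g\in\mathbb Z^n}M_g\otimes N_g,\qquad T=R\#S,\qquad P=R\otimes S .$$
The ring $T$ is a direct summand of $P$ as a $T$-module, so it is Noetherian.

For an ideal $I$, write $U(I)=\operatorname{Spec}R\setminus V(I)$ and $D^i_I(M)=H^i(U(I),\widetilde M)$. The Čech complex makes $D^i_I(M)$ a graded module, and
$$0\to H^0_I(M)\to M\to D^0_I(M)\to H^1_I(M)\to0,\qquad D^i_I(M)=H^{i+1}_I(M)\quad(i\ge1). \tag{1.1}$$

### Previous results

Li and Zhang [LZ, Theorem 1.2] proved that, for standard graded $R,S$ and proper ideals $I,J$,
$$D^m_{I\#J}(M\#N)\cong\bigoplus_{i+j=m}D^i_I(M)\#D^j_J(N). \tag{1.2}$$
This extends the formula of Goto and Watanabe [GW, Theorem 4.1.5] for maximal ideals; see also [SV, §0.2].

In [LZ], $D^0_I(M)$ is called $M^{sat}_I$, and (1.2) is stated using (1.1). The sum of the terms $H^i_I(M)\#H^j_J(N)$ in that statement must be read with $i,j\ge2$, as their proof shows. Otherwise, for $R=k[x]$ and $S=k[u,v]$, it counts the top local cohomology of $T\cong S$ twice.

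Li and Zhang deduce
$$\operatorname{cd}(I\#J,T)=\operatorname{cd}(I,R)+\operatorname{cd}(J,S)-1$$
for nonzero proper ideals of polynomial rings [LZ, Theorem 1.4], and for certain cohomological complete intersections. For general standard graded rings they prove an upper bound.

Multigraded Segre products arise in the theory of toric fiber products [EKS, KR]. For free modules over polynomial rings they are modules of covariants of a torus, whose local cohomology at the maximal ideal goes back to Stanley [St]. To my knowledge, no formula for general modules was known for multigradings or for sums of Segre products of ideals. The literal analogue of (1.2) is false for $\mathbb N^2$-gradings (Example 3.2).

### The formula

A *path cover* of an ideal $\mathfrak a\subseteq T$ is a sequence of pairs of ideals $I_a\subseteq R$, $J_a\subseteq S$, for $1\le a\le r$, whose open sets $W_a=U(I_a)\times_kU(J_a)\subseteq\operatorname{Spec}P$ satisfy
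$$\bigcup_a W_a=U(\mathfrak aP),\qquad W_a\cap W_c\subseteq W_b\quad(a<b<c).$$
Restriction gives a zigzag of graded $R$-modules
$$Z^i(M):\quad D^i_{I_1}(M)\to D^i_{I_1\cap I_2}(M)\leftarrow D^i_{I_2}(M)\to\cdots\leftarrow D^i_{I_r}(M).$$
Number its positions $1,\dots,2r-1$, so that arrows go from odd positions to even positions.

A *bar* is a nonempty interval of integers $\beta\subseteq[1,2r-1]$. Call it *closed* if both endpoints are odd, and *open* if both are even. Let $k_\beta$ be the zigzag that is $k$ on $\beta$ and zero elsewhere, with identity maps inside $\beta$. For a zigzag $A$, put
$$\mu_\beta(A)=\operatorname{Hom}(k_\beta,A)\big/\{\varphi:\ \psi\varphi=0\text{ for all }\psi\in\operatorname{Hom}(A,k_\beta)\},$$
where Hom means morphisms of zigzags of vector spaces. The *bar modules* of $M$ are the graded $R$-modules
$$B^i_\beta(M)=\mu_\beta(Z^i(M)).$$
They depend only on $M$ and the $I_a$. Define $Z^j(N)$ and $B^j_\gamma(N)$ in the same way from the $J_a$.

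**Theorem A.** *Suppose that $\mathfrak a$ has a path cover. For all $M,N$ and $m\ge0$, the module $D^m_{\mathfrak a}(M\#N)$ has a finite filtration by graded $T$-submodules, natural in $M$ and $N$, whose successive quotients are the summands in*
$$\bigoplus_{\substack{i+j=m\\ \beta\cap\gamma\ \mathrm{closed}}}B^i_\beta(M)\#B^j_\gamma(N)\ \ \oplus\bigoplus_{\substack{i+j=m-1\\ \beta\cap\gamma\ \mathrm{open}}}B^i_\beta(M)\#B^j_\gamma(N).$$

By (1.1), this describes $H^{m+1}_{\mathfrak a}(M\#N)$ for $m\geq1$. As in [LZ], the modules $H^0$ and $H^1$ are given by the four-term sequence. For $r=1$ there is one bar, and the proof gives the direct sum (1.2). For $r>1$ we do not claim that the filtration splits over $T$.

A *half-plane* is a set $\mathbb Rg+\mathbb R_{\ge0}g'$ with $g,g'\in\mathbb Z^n$ linearly independent.

**Theorem B.** *The ideal $\mathfrak a$ has a path cover in each of the following cases.*

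1. *$n=1$ and $\mathfrak a=I\#J$. Here $R,S,I,J$ are arbitrary; in particular, negative degrees are allowed.*
2. *$R,S$ are connected, their degrees lie in a half-plane, and $\mathfrak a=I\#J$ with $I,J$ proper. This includes all connected $\mathbb N^2$-graded algebras.*
3. *$R,S$ are connected and $\mathbb N$-graded, and $\mathfrak a=\sum_{a=1}^r I_a\#J_a$, where the ideals $I_a,J_a$ are proper and satisfy $I_aI_c\subseteq\sqrt{I_b}$ and $J_aJ_c\subseteq\sqrt{J_b}$ for $a<b<c$.*

Case 3 includes every sum of two Segre products of proper ideals. An example is the ideal $I\#S+R\#J$, which defines $\operatorname{Proj}R/I\times\operatorname{Proj}S/J$. It also includes sums of any length in which each of the two sequences of ideals is monotone.

### Optimality

Say that $H^m_{\mathfrak a}$ *has a finite Künneth formula* if there are finitely many rules $\Phi_l,\Psi_l$, assigning graded vector spaces to modules, such that
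$$H^m_{\mathfrak a}(M\#N)\cong\bigoplus_l\Phi_l(M)\#\Psi_l(N)$$
as graded vector spaces for all finitely generated $M,N$. The rules need not be functorial. Theorem A gives such a formula for every $m\ge2$.

**Theorem C.**

1. *Let $\Gamma\subseteq\mathbb Z^n$, $n\ge2$, be a finitely generated submonoid. The following are equivalent.*

   (i) *$\Gamma$ lies in a half-plane.*

   (ii) *For all connected $R,S$ with degrees in $\Gamma$, all proper $I,J$ and all $m\ge2$, the functor $H^m_{I\#J}$ has a finite Künneth formula.*

   *If* (i) *fails, then* (ii) *already fails for $m=2$ and maximal ideals.*

2. *There are standard graded polynomial rings $R,S$, finitely generated modules $M,N$, and a sum $\mathfrak a$ of three Segre products of principal ideals, such that $H^2_{\mathfrak a}(M\#N)$ has no finite filtration whose quotients are Segre products of modules.*

Thus a formula always exists for connected gradings by $\mathbb N^2$ or $\mathbb Z\times\mathbb N$, but not by $\mathbb N^3$ or $\mathbb Z^2$. For every grading there is still a spectral sequence with at most $n+1$ columns that computes $D^*_{I\#J}(M\#N)$ (Propositions 2.1 and 4.1).

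### Cohomological dimension

**Theorem D.** *Let $R,S$ be connected and $\mathbb N^n$-graded. Let $\mathfrak a$ be a proper, non-nilpotent ideal with a path cover. Put $\varepsilon(\beta)=1$ for closed bars and $\varepsilon(\beta)=2$ for open bars. Then*
$$\operatorname{cd}(\mathfrak a,T)=\max\{\,i+j+\varepsilon(\beta\cap\gamma):\ B^i_\beta(R)\ne0,\ B^j_\gamma(S)\neq0,\ \beta\cap\gamma\text{ closed or open}\,\}.$$
*For $n=1$ and all proper, non-nilpotent $I,J$,*
$$\operatorname{cd}(I\#J,T)=\operatorname{cd}(I,R)+\operatorname{cd}(J,S)-1, \tag{1.3}$$
$$\operatorname{cd}(I\#S+R\#J,\,T)=\max\{\operatorname{cd}(I,R)+\dim S,\ \dim R+\operatorname{cd}(J,S)\}-1. \tag{1.4}$$

Formula (1.3) removes the polynomial ring hypothesis from [LZ, Theorem 1.4], and its proof does not use $\mathcal D$-modules. In Section 7 we also strengthen the $\mathcal D$-module result [LZ, Theorem 1.3(2)].

### Sources of the methods

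Interval decompositions go back to Gabriel [Ga]. They underlie zigzag persistence [CdS] and the theory of constructible sheaves on a line [KS]. Künneth formulas for barcodes in topology appear in [GP]. The contractibility condition in Section 2 follows the pattern of cellular resolutions [BS]. The cones in Section 4 are variants of the orbit cones of geometric invariant theory [BH]. The modules in Section 5 come from Yanagawa's correspondence between squarefree modules and sheaves [Ya].

## 2. A spectral sequence

Let $K$ be a finite simplicial complex, with a pair of ideals $(I_v,J_v)$ at each vertex. Put $W_v=U(I_v)\times U(J_v)$. For $x\in\operatorname{Spec}P$, let $K_x$ be the full subcomplex on the vertices $v$ with $x\in W_v$.

We call these data a *$K$-cover* of $\mathfrak a$ if $\bigcup_vW_v=U(\mathfrak aP)$ and $K_x$ is contractible for every $x\in U(\mathfrak aP)$. A path cover is exactly a $K$-cover in which $K$ is a path. For a nonempty simplex $\sigma$, put $I_\sigma=\bigcap_{v\in\sigma}I_v$ and $J_\sigma=\bigcap_{v\in\sigma}J_v$.

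**Proposition 2.1.** *A $K$-cover of $\mathfrak a$ gives a natural spectral sequence of graded $T$-modules*
$$E_1^{p,q}=\bigoplus_{\dim\sigma=p}\ \bigoplus_{i+j=q}D^i_{I_\sigma}(M)\#D^j_{J_\sigma}(N)\ \Longrightarrow\ D^{p+q}_{\mathfrak a}(M\#N),$$
*where $d_1$ is the alternating sum of the restriction maps. The same holds over $P$, with $\otimes$ and $\mathfrak aP$ in place of $\#$ and $\mathfrak a$.*

*Proof.* For a finite ordered set $\mathcal F$ of homogeneous elements of $R$, let
$$C(\mathcal F):\quad\bigoplus_fR_f\to\bigoplus_{f<f'}R_{ff'}\to\cdots$$
be the Čech complex. It starts in degree zero and has an augmentation $R\to C(\mathcal F)$.

Choose $\mathcal F$ to contain generators of every $I_\sigma$, and put $\mathcal F_\sigma=\mathcal F\cap I_\sigma$. Then $C(\mathcal F_\sigma)\otimes_RM$ computes $D^*_{I_\sigma}(M)$. For $\sigma\subseteq\tau$, the projection $C(\mathcal F_\sigma)\to C(\mathcal F_\tau)$ induces restriction and respects augmentations. Choose sets $\mathcal G_\sigma\subseteq S$ in the same way.

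Let $C$ be the total complex of the double complex with $p$-th column
$$\bigoplus_{\dim\sigma=p}C(\mathcal F_\sigma)\otimes C(\mathcal G_\sigma)$$
and simplicial horizontal differential. It is a bounded complex of $\mathbb Z^n\times\mathbb Z^n$-graded $P$-modules. Its terms are finite sums of localizations $P_h$ with $h\in\sqrt{\mathfrak aP}$, because each $W_v\subseteq U(\mathfrak aP)$. Let $Q$ be the cone of the augmentation $P\to C$. It is a bounded complex of flat modules.

*Step 1: $Q\otimes_P\kappa(x)$ is exact for $x\in U(\mathfrak aP)$.* The complex $C(\mathcal F_\sigma)\otimes_R\kappa(x)$ is the cochain complex of the full simplex on the elements of $\mathcal F_\sigma$ that do not vanish at $x$. The same holds for $\mathcal G_\sigma$. Hence
$$(C(\mathcal F_\sigma)\otimes C(\mathcal G_\sigma))\otimes_P\kappa(x)$$
is a resolution of $\kappa(x)$ if $\sigma\in K_x$, and is zero otherwise. The augmentations therefore give a quasi-isomorphism from the simplicial cochain complex of $K_x$ to $C\otimes_P\kappa(x)$. Since $K_x$ is contractible, the claim follows.

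*Step 2: if $h\in\mathfrak aP$, then $Q\otimes_PL$ is exact for every $P_h$-module $L$, graded or not.* By flatness, direct limits and prime filtrations, it suffices to treat $L=P_h/x$ with $x$ prime. By Noetherian induction, assume the claim for all primes strictly containing $x$. It then holds for all torsion modules over the domain $L$, and in particular for $\kappa(x)/L$. Now apply Step 1 and the exact sequence $0\to L\to\kappa(x)\to\kappa(x)/L\to0$.

*Step 3: comparison.* Put $L=M\otimes N$. Let $C'$ be the Čech complex of $P$ on homogeneous generators of $\mathfrak a$. The augmentations give maps
$$C'\otimes_PL\longrightarrow C'\otimes_PC\otimes_PL\longleftarrow C\otimes_PL .$$
The first is a quasi-isomorphism by Step 2. The second is a quasi-isomorphism because $H^*_{\mathfrak aP}(L_h)=0$ for $h\in\sqrt{\mathfrak aP}$. Thus $C\otimes_PL$ computes $D^*_{\mathfrak aP}(L)$.

Filtering by columns and using the Künneth theorem for complexes of vector spaces gives the spectral sequence over $P$. Now take the components of degree $(g,g)$, $g\in\mathbb Z^n$. This operation is exact. It turns $C'\otimes_PL$ into the Čech complex of $M\#N$, since the generators of $\mathfrak a$ have diagonal degrees. This gives the spectral sequence over $T$. ∎

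When $K$ is a point, the spectral sequence is a direct sum formula of the form (1.2).

## 3. Proof of Theorem A

We use the following classical theorem:

> Every finite zigzag of vector spaces, of arbitrary dimensions, is a direct sum of zigzags $k_\beta$.

The finite-dimensional case is Gabriel's theorem in type A [Ga]. The general case follows because every module over a finite-dimensional algebra of finite representation type is a direct sum of finite-dimensional indecomposables [Au, RT].

The functor $\mu_\beta$ is $k$-linear and commutes with direct sums. It therefore takes zigzags of graded $R$-modules to graded $R$-modules. Each $k_\beta$ has endomorphism ring $k$, so $\mu_\beta(k_\beta)=k$ and $\mu_\beta(k_\gamma)=0$ for $\gamma\ne\beta$.

A decomposition into bars need not respect the $R$-action. We replace it by a filtration that does.

**Lemma 3.1.** *There is an ordering $\beta_1,\dots,\beta_\ell$ of the bars with the following property. Every zigzag $A$ of graded $R$-modules has a natural filtration $0=F_0A\subseteq\dots\subseteq F_\ell A=A$ by zigzags of graded submodules, with natural isomorphisms*
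$$F_uA/F_{u-1}A\cong\mu_{\beta_u}(A)\otimes k_{\beta_u}.$$
*The filtration splits in the category of zigzags of graded vector spaces.*

*Proof.* Put $\lambda(p)=(-1)^{p+1}p$ and $\omega([b,d])=\lambda(b)+\lambda(2r-d)$.

Let $k_{[b,d]}\to k_{[b',d']}$ be a nonzero morphism. The two bars meet, and the morphism is a single nonzero scalar on their intersection.

- If $b<b'$, then $b'$ is odd, since otherwise the square at the arrow $b'-1\to b'$ would not commute. So $\lambda(b)\le b<b'=\lambda(b')$.
- If $b>b'$, then $b$ is even, since otherwise the square at the arrow $b\to b-1$ would not commute. So $\lambda(b)=-b<-b'\le\lambda(b')$.

The reflection $p\mapsto2r-p$ gives the corresponding statement for right endpoints. Hence a nonzero morphism $k_\beta\to k_\gamma$ with $\beta\neq\gamma$ forces $\omega(\beta)<\omega(\gamma)$. Order the bars so that $\omega$ is non-increasing. Then
$$\operatorname{Hom}(k_{\beta_u},k_{\beta_v})=0\qquad(u<v). \tag{3.1}$$

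Let $F_uA$ be the sum of the images of all morphisms $k_{\beta_v}\to A$ with $v\le u$. This construction is functorial for $k$-linear morphisms of zigzags. So $F_uA$ is stable under $R$ and under projection to each degree.

Decomposing each degree, write $A=\bigoplus_vE_v\otimes k_{\beta_v}$ with graded vector spaces $E_v$. By (3.1), $F_uA=\bigoplus_{v\le u}E_v\otimes k_{\beta_v}$, which gives the splitting. Moreover,
$$\operatorname{Hom}(k_{\beta_u},A)=E_u\oplus\bigoplus_{v<u}E_v\otimes\operatorname{Hom}(k_{\beta_u},k_{\beta_v}).$$
The sum over $v<u$ is the subspace factored out in the definition of $\mu_{\beta_u}(A)$, and its elements have image in $F_{u-1}A$. So evaluation induces an isomorphism
$$\mu_{\beta_u}(A)\otimes k_{\beta_u}\to F_uA/F_{u-1}A.$$
Evaluation is natural, so this isomorphism is graded and $R$-linear. ∎

*Proof of Theorem A.* For a zigzag $A$ with terms $A(p)$, let
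$$\delta:\bigoplus_{p\text{ odd}}A(p)\to\bigoplus_{p\text{ even}}A(p)$$
be given at each even position by the difference of the two incoming maps. Put $h^0(A)=\ker\delta$ and $h^1(A)=\operatorname{coker}\delta$.

For a path cover, the spectral sequence of Proposition 2.1 has at most two columns. It gives a natural exact sequence
$$0\to\bigoplus_{i+j=m-1}h^1\big(Z^i(M)\#Z^j(N)\big)\to D^m_{\mathfrak a}(M\#N)\to\bigoplus_{i+j=m}h^0\big(Z^i(M)\#Z^j(N)\big)\to0, \tag{3.2}$$
where the Segre product of zigzags is taken position by position.

Put $A=Z^i(M)$ and $A'=Z^j(N)$. Filter $A\#A'$ by the subzigzags
$$F_{u-1}A\#A'+F_uA\#F_vA',$$
with the pairs $(u,v)$ in lexicographic order. The positionwise tensor product of $k_\beta$ and $k_\gamma$ is $k_{\beta\cap\gamma}$, where $k_\emptyset=0$. By Lemma 3.1, the successive quotients are
$$\big(B^i_\beta(M)\#B^j_\gamma(N)\big)\otimes k_{\beta\cap\gamma},$$
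one for each pair of bars.

This filtration splits as a filtration of zigzags of vector spaces. So $h^0$ and $h^1$ preserve the exactness of all its short exact sequences. Thus $h^p(A\#A')$ has a filtration by graded $T$-modules with quotients
$$\big(B^i_\beta(M)\#B^j_\gamma(N)\big)\otimes h^p(k_{\beta\cap\gamma}).$$

For a zigzag $k_\beta$, the map $\delta$ is a bidiagonal matrix of maximal rank. Counting odd and even positions shows that $(h^0,h^1)$ is $(k,0)$ for a closed bar, $(0,k)$ for an open bar, and $(0,0)$ otherwise. Substituting into (3.2) proves the theorem. ∎

The same proof, with $\otimes$ in place of $\#$, gives the same formula for $D^m_{\mathfrak aP}(M\otimes N)$. We call this the *tensor version* of Theorem A.

**Example 3.2.** Let $R=S=k[x,y]$, with $\deg x=(1,0)$ and $\deg y=(0,1)$, and let $\mathfrak m=(x,y)$. The pairs $((x),(x))$ and $((y),(y))$ form a path cover of $\mathfrak m\#\mathfrak m$. The only nonzero zigzag of $R$ is $R_x\to R_{xy}\leftarrow R_y$. Its nonzero bar modules are
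$$B^0_{[1,3]}=R,\qquad B^0_{[1,2]}=R_x/R,\qquad B^0_{[2,3]}=R_y/R,\qquad B^0_{[2,2]}=H^2_{\mathfrak m}(R).$$

Take $M=R(1,-1)$, $N=R$ and $g=(-1,0)$. In degree $g$, the module $M$ has the single bar $[2,3]$, and $N$ has the single bar $[1,2]$. Their intersection is open, so
$$H^2_{\mathfrak m\#\mathfrak m}(M\#N)_g=k.$$
One can check this directly, since $T\cong R$ and $M\#N\cong yR$. However, $D^i_{\mathfrak m}(M)_g=D^i_{\mathfrak m}(N)_g=0$ for all $i$. So none of the factors in (1.2) detects this class.

## 4. Existence of covers

For $\theta\in\mathbb Q^n$, let $I(\theta)$ be the ideal generated by the $I_g$ with $g\in\mathbb Z^n\cap\mathbb Q_{>0}\theta$. In particular, $I(0)=I_0R$. Define $J(\theta)$ in the same way.

Let $x\in\operatorname{Spec}P$ lie over $\mathfrak p\subset R$ and $\mathfrak q\subset S$. Then $x\in U((I\#J)P)$ if and only if $I_g\not\subseteq\mathfrak p$ and $J_g\not\subseteq\mathfrak q$ for some $g$. Two homogeneous elements with degrees in $\mathbb Q_{>0}\theta$ have positive powers of equal degree. Therefore
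$$x\in U((I\#J)P)\iff I(\theta)\not\subseteq\mathfrak p\text{ and }J(\theta)\not\subseteq\mathfrak q\text{ for some }\theta\in\mathbb Q^n. \tag{4.1}$$

**Proposition 4.1.** *For all $\mathbb Z^n$-graded $R,S$ and all $I,J$, the ideal $I\#J$ has a $K$-cover with $\dim K\le n$.*

*Proof.* Choose nonzero homogeneous algebra generators $f_1,\dots,f_e$ of $R$ such that $f_1,\dots,f_l$ generate the ideal $I$. For a prime $\mathfrak p$ of $R$, put
$$\Lambda_{\mathfrak p}=\Big\{\sum_i c_i\deg f_i\ :\ c\in\mathbb R^e_{\ge0},\ \ c_1+\dots+c_l>0,\ \ c_i=0\text{ if }f_i\in\mathfrak p\Big\}\subseteq\mathbb R^n.$$
Only finitely many such sets occur. Each is convex. By Fourier–Motzkin elimination, each is defined by finitely many weak or strict homogeneous rational linear inequalities.

A rational point of $\Lambda_{\mathfrak p}$ has a representation with rational $c$. Also, $I$ is spanned by the monomials $f^c$ with $c\in\mathbb N^e$ and $c_1+\dots+c_l>0$. Clearing denominators gives
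$$\theta\in\Lambda_{\mathfrak p}\iff I(\theta)\not\subseteq\mathfrak p\qquad(\theta\in\mathbb Q^n). \tag{4.2}$$
Define $\Lambda'_{\mathfrak q}$ in the same way from $S$ and $J$.

Choose finitely many rational linear forms that include the coordinates and all forms used to define the sets $\Lambda_{\mathfrak p}$ and $\Lambda'_{\mathfrak q}$. A *cell* is a nonempty subset of $\mathbb R^n$ obtained by prescribing the sign ($+$, $0$ or $-$) of each form. The cells are the relative interiors of the cones of a complete fan of pointed cones. Each $\Lambda_{\mathfrak p}$ and each $\Lambda'_{\mathfrak q}$ is a union of cells.

Order the cells by inclusion of closures, and let $K$ be the order complex. It has dimension $n$. Pick a rational point $\theta_v$ in each cell $v$, and put
$$(I_v,J_v)=(I(\theta_v),J(\theta_v)).$$

Let $x$ lie over $\mathfrak p$ and $\mathfrak q$. By (4.2), the vertices of $K_x$ are the cells contained in the convex set $\Lambda=\Lambda_{\mathfrak p}\cap\Lambda'_{\mathfrak q}$. By (4.1), $K_x$ is nonempty exactly when $x\in U((I\#J)P)$. It remains to show that it is then contractible.

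If $0\in\Lambda$, then $K_x$ is a cone with apex $\{0\}$. Suppose $0\notin\Lambda$. By barycentric subdivision, each nonzero $y\in\mathbb R^n$ has a unique expression
$$y=c_0\theta_{v_0}+\dots+c_p\theta_{v_p},\qquad \{0\}<v_0<\dots<v_p,\quad c_j>0.$$
Any point of this form lies in the cell $v_p$. The coefficient of each $\theta_v$, taken to be zero when absent, is a continuous function of $y$.

For $y\in\Lambda$ we have $v_p\subseteq\Lambda$. Shrink linearly to zero those coefficients $c_j$ with $v_j\not\subseteq\Lambda$, and then rescale until the coefficients sum to $1$. The point stays in $v_p$ throughout. This is a deformation retraction of $\Lambda$ onto a geometric realization of $K_x$. Since $\Lambda$ is convex and nonempty, $K_x$ is contractible. ∎

*Proof of Theorem B.* (1) For $n=1$, the complex $K$ above is the path with vertices $\mathbb R_{<0}$, $\{0\}$, $\mathbb R_{>0}$.

(2) Let $H$ be the half-plane. Choose the linear forms so that $H$ is also a union of cells. Since $R$ is connected and $I$ is proper, $I_0=0$. By (4.2) and the definition of $\Lambda_{\mathfrak p}$, every $\Lambda_{\mathfrak p}$ lies in $H\setminus\{0\}$. We may therefore delete all cells not contained in $H\setminus\{0\}$ without changing any $K_x$. The remaining cells are alternating rays and sectors, running from one boundary ray of $H$ to the other. Their order complex is a path.

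(3) The ideals $I_a,J_a$ live in positive degrees. So (4.1) gives $U((I_a\#J_a)P)=W_a$, and hence $U(\mathfrak aP)=\bigcup_aW_a$. The hypotheses say that $U(I_a)\cap U(I_c)\subseteq U(I_b)$ for $a<b<c$, and likewise for the $J$'s. ∎

## 5. Proof of Theorem C

Both parts use a module that records monodromy around a triangle.

Let $A$ be $k$ or $k[s]$. Let $E$ be a finitely generated $A$-module with an endomorphism $\varphi$. Let $\Sigma$ be the set of subsets of $\{1,2,3\}$ of size one or two. For $\sigma\subseteq\tau$ in $\Sigma$, put $\rho_{\sigma,\tau}=\mathrm{id}_E$, except that $\rho_{\{3\},\{1,3\}}=\varphi$. Define a $\mathbb Z^3$-graded $A[x_1,x_2,x_3]$-module, with $A$ in degree zero, by
$$L(\varphi)=\bigoplus_{a\in\mathbb N^3,\ \operatorname{supp}a\in\Sigma}E\,x^a,\qquad x^b\cdot ex^a=\rho_{\operatorname{supp}a,\,\operatorname{supp}(a+b)}(e)\,x^{a+b}.$$
The product is zero if $a+b$ has full support. The action is associative because $\Sigma$ has no chain of three distinct elements. The module is generated in squarefree degrees, so it is finitely generated. It is killed by $x_1x_2x_3$.

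Put $x_\sigma=\prod_{i\in\sigma}x_i$, and let $\mathbf 1_\sigma$ be its degree. The degree $a$ part of $L(\varphi)_{x_\sigma}$ is $\varinjlim_tL(\varphi)_{a+t\mathbf 1_\sigma}$. This gives two facts about the Čech complex of $L(\varphi)$ on $x_1,x_2,x_3$.

**(F1)** It vanishes in each degree $a\in\mathbb Z^3$ whose three coordinates are all nonzero.

**(F2)** In degree zero it has one copy of $E$ for each $\sigma\in\Sigma$, with localization maps $\rho_{\sigma,\tau}$. Thus it is the complex
$$E^3\to E^3,\qquad(e_1,e_2,e_3)\mapsto(e_2-e_1,\ e_3-e_2,\ \varphi e_3-e_1),$$
whose cokernel is isomorphic to $\operatorname{coker}(\varphi-1)$.

### Part 1

The implication (i)⇒(ii) follows from Theorems A and B(2).

Suppose that $\Gamma$ lies in no half-plane. If its span has dimension at least three, choose linearly independent $g_1,g_2,g_3\in\Gamma$. Otherwise the cone generated by $\Gamma$ is an entire plane. In that case choose linearly independent $g_1,g_2\in\Gamma$, and let $g_3\in\Gamma$ be a positive multiple of $-g_1-g_2$. In both cases:

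$(*)$ If $a\in\mathbb Z^3$ is nonzero and $\sum a_ig_i=0$, then the $a_i$ are all positive or all negative.

Let $R=S=k[x_1,x_2,x_3]/(x_1x_2x_3)$, with $\deg x_i=g_i$, and let $\mathfrak m=(x_1,x_2,x_3)$. By $(*)$, distinct nonzero monomials of $R$ have distinct degrees. Hence $R$ is connected, and $x^a\otimes x^a\mapsto x^a$ identifies $R\#R$ with $R$ and $\mathfrak m\#\mathfrak m$ with $\mathfrak m$.

Take $A=k$, and grade the modules $L(\varphi)$ by $\mathbb Z^n$ using the $g_i$. For the same reason,
$$L(\varphi)\#L(\psi)\cong L(\varphi\otimes\psi).$$
By $(*)$ and (F1), only the $\mathbb Z^3$-degree zero contributes to the $\mathbb Z^n$-degree zero of the Čech complex. So (F2) gives
$$H^2_{\mathfrak m\#\mathfrak m}\big(L(\varphi)\#L(\psi)\big)_0\cong\operatorname{coker}(\varphi\otimes\psi-1).$$

For each monic irreducible $\pi\in k[z]$ other than $z$, let $\varphi_\pi$ be multiplication by $z$ on $k[z]/(\pi)$. Put $M_\pi=L(\varphi_\pi)$ and $N_\pi=L(\varphi_\pi^{-1})$. The eigenvalues of $\varphi_\pi\otimes\varphi_{\pi'}^{-1}$ are the ratios of a root of $\pi$ to a root of $\pi'$. Hence
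$$H^2_{\mathfrak m\#\mathfrak m}(M_\pi\#N_{\pi'})_0\ne0\iff\pi=\pi'. \tag{5.1}$$

Suppose that a finite Künneth formula exists. By (5.1), each $\pi$ has an index $l$ with $\Phi_l(M_\pi)_0\ne0$ and $\Psi_l(N_\pi)_0\ne0$. Over any field there are infinitely many $\pi$, so two distinct polynomials $\pi,\pi'$ share an index $l$. Then $\Phi_l(M_\pi)_0\otimes\Psi_l(N_{\pi'})_0\ne0$, which contradicts (5.1). ∎

### Part 2

Let $R=S=k[w,s,x_1,x_2,x_3]$ be standard graded, and put
$$\mathfrak a=\sum_{i=1}^3(x_i)\#(x_i)=(x_1\otimes x_1,\ x_2\otimes x_2,\ x_3\otimes x_3).$$
Identify $(R_w)_0$ with $k[s,x_1,x_2,x_3]$ by setting $w=1$. Let $L=L(\varphi)$, where $A=E=k[s]$ and $\varphi$ is multiplication by $s$. Homogenizing a presentation of $L$ gives a finitely generated graded $R$-module $M$ with $(M_w)_0\cong L$. Put $N=M$.

The functor $X\mapsto(X_{w\otimes w})_0$ on graded $T$-modules is exact. It sends a Segre product $M'\#N'$ to $(M'_w)_0\otimes(N'_w)_0$. It sends $H^2_{\mathfrak a}(M\#N)$ to
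$$H=H^2_{(x_1\otimes x_1,\,x_2\otimes x_2,\,x_3\otimes x_3)}(L\otimes L).$$
The module $H$ is $\mathbb Z^6$-graded, and $k[s]\otimes k[s]=k[s,t]$ acts in degree zero. The terms of its Čech complex are $L_{x_\sigma}\otimes L_{x_\sigma}$. The degree zero part of this complex is the complex in (F2) for $\varphi\otimes\varphi$. So $H$ contains the $k[s,t]$-submodule $k[s,t]/(st-1)$.

Let $\Omega=k(s)\otimes k(t)$. It is a localization of $k[s,t]$, hence a domain. The polynomial $st-1$ is not a unit in $\Omega$, since it divides no nonzero product $f(s)g(t)$. Therefore $H\otimes_{k[s,t]}\Omega$ has nonzero torsion.

On the other hand, the tensor product over $k$ of a $k[s]$-module and a $k[t]$-module becomes free over $\Omega$. A finite filtration of $H^2_{\mathfrak a}(M\#N)$ with Segre products as quotients would thus make $H\otimes_{k[s,t]}\Omega$ free. This is a contradiction. ∎

## 6. Proof of Theorem D

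Recall that $\operatorname{cd}(\mathfrak b,A)$ is the largest $m$ with $H^m_{\mathfrak b}(A)\neq0$. We use the standard fact that, over a Noetherian ring $A$, one has $H^m_{\mathfrak b}(L)=0$ for every module $L$ and every $m>\operatorname{cd}(\mathfrak b,A)$.

Applying this to the $T$-module $P$ gives $\operatorname{cd}(\mathfrak aP,P)\le\operatorname{cd}(\mathfrak a,T)$. The reverse inequality holds because $T$ is a direct summand of $P$. Thus
$$\operatorname{cd}(\mathfrak a,T)=\operatorname{cd}(\mathfrak aP,P). \tag{6.1}$$

Next, let $A$ be one of $R,S,P$, and let $\mathfrak b$ be a proper, non-nilpotent homogeneous ideal. Choose a minimal prime $\mathfrak p\not\supseteq\mathfrak b$. It is homogeneous, so the image of $\mathfrak b$ in the domain $A/\mathfrak p$ is proper and nonzero. That image has positive finite grade. Hence $H^m_{\mathfrak b}(A/\mathfrak p)\ne0$ for some $m\ge1$, and so $\operatorname{cd}(\mathfrak b,A)\ge1$. Also $D^0_{\mathfrak b}(A)\neq0$, because $U(\mathfrak b)$ is nonempty. By (1.1),
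$$\operatorname{cd}(\mathfrak b,A)=1+\max\{m:D^m_{\mathfrak b}(A)\ne0\}. \tag{6.2}$$

A tensor product of nonzero vector spaces is nonzero. So (6.1), (6.2) and the tensor version of Theorem A give the first formula of Theorem D. The path cover of $I\#J$ of length one, from Theorem B(3), gives (1.3).

For (1.4), let $\mathfrak m,\mathfrak n$ be the homogeneous maximal ideals of $R,S$. Put
$$c=\operatorname{cd}(I,R)\le d=\dim R,\qquad c'=\operatorname{cd}(J,S)\le d'=\dim S.$$
The ideal $\mathfrak a=I\#S+R\#J=I\#\mathfrak n+\mathfrak m\#J$ has the path cover $(I,\mathfrak n),(\mathfrak m,J)$. Write
$$X^m(I',J')=\bigoplus_{i+j=m}D^i_{I'}(R)\otimes D^j_{J'}(S).$$
Proposition 2.1 gives a long exact sequence
$$\cdots\to X^{m-1}(I,J)\to D^m_{\mathfrak aP}(P)\to X^m(I,\mathfrak n)\oplus X^m(\mathfrak m,J)\to X^m(I,J)\to\cdots.$$

By (6.2), the last nonzero degree of the direct sum is $e=\max(c+d',\,d+c')-2$. The last nonzero degree of $X^*(I,J)$ is $c+c'-2\le e$. By (6.1) and (6.2), it suffices to show that the last nonzero degree of $D^*_{\mathfrak aP}(P)$ is $e$. If $c+c'-2<e$, this follows at once from the sequence.

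Otherwise $c=d$ and $c'=d'$. The morphism $U(\mathfrak m)\to\operatorname{Proj}R$ is affine. So $D^{d-1}_{\mathfrak m}(R)\to D^{d-1}_I(R)$ is a restriction map in sheaf cohomology from $\operatorname{Proj}R$ to an open subset. It is surjective, because $\dim\operatorname{Proj}R=d-1$ and cohomology with supports vanishes above the dimension. The same holds for $S$.

Hence each of $X^e(I,\mathfrak n)$ and $X^e(\mathfrak m,J)$ surjects onto $X^e(I,J)\ne0$. The map from their direct sum is therefore surjective and has nonzero kernel. This gives $D^e_{\mathfrak aP}(P)\neq0$ and $D^m_{\mathfrak aP}(P)=0$ for $m>e$. ∎

## 7. Graded $\mathcal D$-modules

Let $R=k[x_1,\dots,x_d]$ be standard graded, with homogeneous maximal ideal $\mathfrak m$. Its ring $\mathcal D$ of $k$-linear differential operators is generated over $R$ by the divided power derivatives $\partial^{[\alpha]}$, of degree $-|\alpha|$.

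Li and Zhang [LZ, Theorem 1.3(2)] show that an Eulerian graded $\mathcal D$-module that is $R$-torsion and has positive-dimensional support is nonzero in every degree. For torsion modules $H^i_I(R)$ with such support, Puthenpurakal [Pu] shows that every component is infinite-dimensional if $\operatorname{char}k=0$ or $i=\operatorname{ht}I$. The following proposition contains both statements. The lowest-degree step in its proof is adapted from [LZ].

**Proposition 7.1.** *Let $k$ be any field. Let $M$ be a graded $\mathcal D$-module, not necessarily Eulerian, that is $R$-torsion but not $\mathfrak m$-torsion. Then $\operatorname{ann}_R(M_\ell)=0$ and $\dim_kM_\ell=\infty$ for every $\ell\in\mathbb Z$.*

*Proof.* It suffices to treat the nonzero graded $\mathcal D$-module $M/H^0_{\mathfrak m}(M)$. So assume $H^0_{\mathfrak m}(M)=0$.

We claim that every nonzero subspace $V\subseteq M$ stable under all $\partial^{[\alpha]}$ has zero annihilator. Suppose $fV=0$. For $v\in V$, the Leibniz rule gives
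$$0=\partial^{[\alpha]}(fv)=\sum_{\alpha'+\alpha''=\alpha}\partial^{[\alpha']}(f)\,\partial^{[\alpha'']}v .$$
By induction on $|\alpha|$, every $\partial^{[\alpha]}(f)$ kills $V$. If $f\ne0$ and $x^\alpha$ is a monomial of maximal degree in $f$, then $\partial^{[\alpha]}(f)$ is a nonzero constant. This is impossible, which proves the claim.

If $M$ had a lowest nonzero degree, a nonzero element of that degree would span such a subspace. That would contradict the torsion hypothesis. So $M_{\le\ell}\neq0$ for every $\ell$. This subspace is stable under all $\partial^{[\alpha]}$, so it has zero annihilator.

Now suppose $fM_\ell=0$. For $z\in M_j$ with $j\le\ell$, we have $R_{\ell-j}\,fz=0$. Hence $fz\in H^0_{\mathfrak m}(M)=0$. So $f$ kills $M_{\le\ell}$, and therefore $f=0$.

Finally, a finite-dimensional subspace of a torsion module over a domain has nonzero annihilator. Hence $\dim_kM_\ell=\infty$. ∎
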